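\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Linearization of multicomponent Burgers type systems]{Scalar representations of commuting differentiations and their application to the linearization and global solution of multicomponent Burgers type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Burgers type hierarchy with any number of components is linearized by means of its scalar Lax type representation. Its nondegenerate solutions are exactly those obtained from critical values of solutions of a linear system with constant coefficients. The one-component case is the Hopf--Cole transformation, and the two-component case is the system whose integrability Tsuchida and Wolf left open. For the second order flow, the Cauchy problem with arbitrary smooth bounded data and nonnegative densities is solved for all time by an explicit formula, as a minimum of solutions of the heat equation. An example shows that the sign condition cannot be dropped.
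\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal K$ be the ring of germs at the origin of real smooth functions of $(x,t)$, and let $\mathcal K\{u,v\}$ be the ring of differential polynomials over $\mathcal K$ in the variables $u$ and $v=(v_1,\dots,v_N)$. It carries two differentiations with
\begin{equation}\label{comm}
[D_t,D_x]=0 .
\end{equation}
Once a nonlinear constraint is imposed on $u$ and $v$, one can look for representations of \eqref{comm} that encode the constraint, and try to solve it with their help.

For $N=0$, Prykarpatski, Soltanov and \"Oz\c{c}a\u{g} \cite{POS} obtained scalar representations of this kind, with $D_x\Psi=(\lambda-u)\Psi$, for the Burgers hierarchy. Their parameter $\lambda$ is removable, and they amount to the Hopf--Cole transformation \cite{Ho,Co}. The same paper ends by pointing to the case $N=1$, $a_1=0$ of the system
\begin{equation}\label{sys}
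u_t=u_{xx}+2uu_x+\sum_{j=1}^N v_{j,x},\qquad v_{j,t}=\big((u+a_j)v_j\big)_x .
\end{equation}
Here and below $a_1<\dots<a_N$ are real constants. The substitution $u=\psi_x/\psi$ now gives $\psi_t=\psi_{xx}+\psi\sum_jv_j$. This does not solve the system, because the densities $v_j$ are unknown and are transported by $u$.

We show that the Hopf--Cole transformation does extend to \eqref{sys} and to all its higher flows, provided that $N$ auxiliary independent variables $y=(y_1,\dots,y_N)$ are admitted. The $n$-th flow corresponds to the linear system
\begin{equation}\label{lin}
\Phi_t=\partial_x^n\Phi,\qquad (\partial_x-a_j)\Phi_{y_j}+\Phi=0,\quad j=1,\dots,N,
\end{equation}
through the transformation
\begin{equation}\label{HC}
\Phi_{y_j}(x,t,Y(x,t))=0,\qquad u=D_x\ln|\Phi(x,t,Y(x,t))|,\qquad v_j=D_xY_j .
\end{equation}
This correspondence is locally one-to-one and has an explicit inverse (Theorem~\ref{T1}). We then solve the Cauchy problem for \eqref{sys} globally, for all smooth bounded data with $v_j\ge0$, in the form
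\begin{equation}\label{min}
u(x,t)=\partial_x\ln\ \min_{\xi_1\le\dots\le\xi_N}\Phi(x,t,\xi).
\end{equation}
Each $\Phi(\cdot,\cdot,\xi)$ here is a positive solution of the heat equation, given by quadratures in terms of the data (Theorem~\ref{T2}).

\begin{remark}
For $N=1$, $a_1=0$, the system \eqref{sys} is the Leroux system \cite{FT} with viscosity in one equation. Its symmetries and recursion operator are due to Ma \cite{Ma} and Foursov \cite{Fo}. Tsuchida and Wolf \cite{TW} left open whether it has a Lax representation or a linearizing transformation. A Lax representation was later found in \cite{BPOS}. To our knowledge, neither a reduction to a closed linear system nor a formula for the general solution has been published for any $N\ge1$.
\end{remark}

\section{Differential rings with a multicomponent Burgers type constraint}

\begin{problem}
Find a hierarchy of constraints on $\mathcal K\{u,v\}$ that contains \eqref{sys} and admits scalar representations of \eqref{comm}, and recover the solutions of the constraints from these representations.
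\end{problem}

Put $g_j=(\lambda-a_j)^{-1}$ and $U=\lambda-u-\sum_jv_jg_j$. Define differential polynomials $c_k$, and polynomials $B_k(\lambda)$ in $\lambda$, by $c_0=1$, $B_0=0$ and
\begin{equation}\label{rec}
c_{k+1}=(D_x+u)c_k+\sum_jv_jB_k(a_j),\qquad B_{k+1}=\lambda B_k+c_k .
\end{equation}
Thus $B_k=\sum_{i<k}c_i\lambda^{k-1-i}$. For a fixed $n\ge2$ we impose the constraint
\begin{equation}\label{hier}
D_tu=D_xc_n,\qquad D_tv_j=D_x\big(v_jB_n(a_j)\big).
\end{equation}
Since $c_2=u_x+u^2+\sum_jv_j$ and $B_2=\lambda+u$, the case $n=2$ is \eqref{sys}. For $N=0$ we get $D_tu=D_x(D_x+u)^n1$, which is the hierarchy of \cite{POS} up to the sign of $u$.

The functions $T_k:=UB_k-D_xB_k$ satisfy $T_0=0$ and $T_{k+1}=\lambda T_k+Uc_k-D_xc_k$. Induction with \eqref{rec} and $\lambda g_j=1+a_jg_j$ gives
\begin{equation}\label{T}
T_k=\lambda^k-c_k-\sum_jv_jB_k(a_j)g_j .
\end{equation}
Hence \eqref{hier} is equivalent to the compatibility, for all $\lambda$, of the relations
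\begin{equation}\label{lax}
D_x\Psi=U\Psi,\qquad D_t\Psi=T_n\Psi .
\end{equation}
Every solution of \eqref{hier} has potentials $\psi\neq0$ and $Y_j$, defined by
\begin{equation}\label{pot}
\psi_x=u\psi,\qquad \psi_t=c_n\psi,\qquad Y_{j,x}=v_j,\qquad Y_{j,t}=v_jB_n(a_j).
\end{equation}

Consider now the linear system \eqref{lin}, and write $W_j=-\Phi_{y_j}$. It gives $(\partial_x-a_j)\Phi_{y_iy_j}=W_i$. Subtracting the same equation with $i$ and $j$ interchanged, we obtain
\begin{equation}\label{W}
(\partial_x-a_j)W_j=\Phi,\qquad \Phi_{y_iy_j}=\frac{W_i-W_j}{a_i-a_j}\quad(i\ne j).
\end{equation}
In particular, the Hessian of $\Phi$ in $y$ is diagonal at every critical point.

\begin{lemma}\label{direct}
Let $\Phi$ solve \eqref{lin}, and let $Y(x,t)$ be a smooth map such that $W_1=\dots=W_N=0$ and $\Phi\ne0$ on the graph $y=Y(x,t)$. Then \eqref{HC} defines a solution of \eqref{hier}, with potentials $\psi=\Phi(x,t,Y)$ and $Y_j$. Moreover, $v_j\Phi_{y_jy_j}=\psi$ on the graph.
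\end{lemma}

\begin{proof}
All derivatives of $\Phi$ and $W_j$ below are evaluated on the graph. Put $\hat c_k=\partial_x^k\Phi/\psi$ and $\hat B_k=\sum_{i<k}\hat c_i\lambda^{k-1-i}$. The first equation in \eqref{W} gives
\[
\partial_x^kW_j=(\partial_x^k-a_j^k)W_j=\psi\hat B_k(a_j).
\]
By the chain rule, $D_x(\psi\hat c_k)=\psi\hat c_{k+1}-\psi\sum_jv_j\hat B_k(a_j)$. This is the recursion \eqref{rec}, so $\hat c_k=c_k$ and $\hat B_k=B_k$. It follows that $\psi_t=\Phi_t=c_n\psi$.

Differentiating $W_j(x,t,Y)=0$ in $x$ and in $t$, and using that the Hessian is diagonal, we find
\[
v_j\Phi_{y_jy_j}=\psi,\qquad Y_{j,t}\Phi_{y_jy_j}=\partial_x^nW_j=\psi B_n(a_j).
\]
Since $\psi\ne0$, all of \eqref{pot} holds, and \eqref{hier} follows.
\end{proof}

The inverse transformation is built from the representation \eqref{lax}. Take a solution of \eqref{hier} with its potentials, and put
\[
\omega=\psi(s,t)\exp\Big(\lambda(x-s)+\sum_j\big(Y_j(s,t)-y_j\big)g_j\Big).
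\]
As a function of $(s,t)$, the quotient $e^{\lambda^nt}/\omega$ solves \eqref{lax}. Explicitly, by \eqref{T} and \eqref{pot},
\begin{equation}\label{om}
\begin{gathered}
\omega_x=\lambda\omega,\qquad \omega_{y_j}=-g_j\omega,\qquad \partial_s(B_k\omega)=-T_k\omega,\\
\omega_t=\lambda^n\omega+\partial_s(B_n\omega),
\end{gathered}
\end{equation}
where the coefficients of $B_k$ and $T_k$ are taken at $(s,t)$.

\begin{lemma}\label{inverse}
Let $(u,v)$ be a germ of a smooth solution of \eqref{hier} with all $v_j(0,0)\ne0$. Normalize its potentials by $\psi(0,0)=1$, $Y(0,0)=0$, and define $X_k(y_k,t)$ by $Y_k(X_k,t)=y_k$. Then
\begin{equation}\label{inv}
\Phi(x,t,y)=\psi(x,t)+\sum_{k=1}^N\int_{X_k}^x\Res_{\lambda=a_k}\omega\;ds
\end{equation}
is the unique germ of a smooth solution of \eqref{lin} such that $\Phi=\psi$ and $\Phi_{y_1}=\dots=\Phi_{y_N}=0$ on $y=Y(x,t)$.
\end{lemma}

\begin{proof}
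For $N=0$ the claim reduces to $c_n\psi=\partial_x^n\psi$, which follows from \eqref{rec}. Let $N\ge1$, and write
\[
[h]=\sum_k\int_{X_k}^x\Res_{a_k}(h\omega)\,ds,\qquad \{h\}=\sum_k\Res_{a_k}(h\omega)\big|_{s=x}.
\]
Set $W_j=[g_j]$. We use two properties of $\omega$. First, $\omega|_{s=x}=\psi+O(\lambda^{-1})$ at infinity, so $\{g_j\}=\psi$ and $\{g_ig_j\}=0$. Second, $\omega|_{s=X_k}$ is holomorphic at $\lambda=a_k$.

The first property gives $\partial_xW_j=[\lambda g_j]+\psi=a_jW_j+\Phi$. The second shows that the lower limits do not contribute to $\Phi_{y_j}$, so $\Phi_{y_j}=-W_j$. This proves the second group of equations in \eqref{lin}. On $y=Y(x,t)$ all $X_k$ equal $x$, so $\Phi=\psi$ and $W_j=0$ there. The time evolution has not been used so far.

Since $\partial_tX_k=-B_n(a_k)$, the last equation in \eqref{om} yields
\[
\partial_tW_j=[\lambda^ng_j]+\{g_jB_n\}-\sum_k\Res_{a_k}\big(g_j\,(B_n(\lambda)-B_n(a_k))\,\omega\big)\big|_{s=X_k}.
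\]
The last sum vanishes by the second property. On the other hand,
\[
\partial_x^kW_j=[\lambda^kg_j]+\{g_jB_k\}\qquad(k\ge0).
\]
Indeed, this holds for $k=0$. The $x$-derivative of the right side is
\[
[\lambda^{k+1}g_j]+\{g_j(\lambda^k+\lambda B_k-T_k)\}.
\]
By \eqref{T} we have $\lambda^k+\lambda B_k-T_k=B_{k+1}+\sum_iv_iB_k(a_i)g_i$, and $\{g_ig_j\}=0$ completes the induction. Hence $\partial_tW_j=\partial_x^nW_j$. The same equation then holds for $\Phi=(\partial_x-a_j)W_j$.

To prove uniqueness, let $\Phi$ be the difference of two solutions and put $w=(\Phi,W_1,\dots,W_N)$. In the coordinates $(x,t,z)$, where $z=y-Y(x,t)$, we have $w=0$ at $z=0$, and the $x$-derivative is $D=\partial_x+\sum_iv_i\partial_{y_i}$. By \eqref{W}, the derivatives $\partial_{z_j}\Phi$ and $\partial_{z_j}W_i$, $i\ne j$, are linear combinations of the components of $w$, while
\[
v_j\,\partial_{z_j}W_j=DW_j-a_jW_j-\Phi-\sum_{i\ne j}v_i\,\partial_{z_i}W_j .
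\]
Thus $\partial_{z_j}w=A_jDw+C_jw$, with smooth matrices $A_j(x,t)$ and $C_j(x,t)$, where $A_j$ is real and diagonal. Integration along characteristics and Gronwall's inequality show that a solution of such a system that vanishes at $z_j=0$ vanishes near the origin. Applying this for $j=1,\dots,N$ in turn gives $w=0$.
\end{proof}

These two lemmas lead to our first result.

\begin{theorem}\label{T1}
Let $N\ge0$ and $n\ge2$.
\begin{enumerate}
\item The scalar relations \eqref{lax} represent \eqref{comm} exactly under the constraint \eqref{hier}. For $N\ge1$, no gauge transformation depending on $x,t$ and finitely many derivatives of $u,v$ removes the parameter $\lambda$.
\item The transformation \eqref{HC} is a bijection from the germs of smooth solutions of \eqref{lin} that satisfy
\[
\Phi=1,\qquad \Phi_{y_j}=0,\qquad \Phi_{y_jy_j}\ne0\qquad(j=1,\dots,N)
\]
at the origin, onto the germs of smooth solutions of \eqref{hier} with all $v_j(0,0)\ne0$. Its inverse is \eqref{inv}.
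\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion of (1) was shown above. A gauge transformation changes $U$ by a total $x$-derivative. For $\lambda\ne\mu$, the variational derivative of $U(\lambda)-U(\mu)$ with respect to $v_1$ is $g_1(\mu)-g_1(\lambda)\ne0$. So this difference is not a total derivative.

In (2), the Hessian in $y$ is invertible at the origin, so \eqref{HC} determines a unique germ $Y$ with $Y(0,0)=0$. Lemma~\ref{direct} shows that the map is well defined, and that $\psi$ and $Y$ are the normalized potentials of the image. By Lemma~\ref{inverse}, each solution comes from exactly one $\Phi$. This $\Phi$ lies in the stated class because $v_j\Phi_{y_jy_j}=\psi$.
\end{proof}

For $N=0$ the theorem reduces to the main result of \cite{POS} together with the Hopf--Cole transformation. For $N=1$, $a_1=0$, the hierarchy and a representation equivalent to \eqref{lax} appear in \cite{BPOS}. The reduction made there stops at $\psi_t=\psi_{xx}+v\psi$, with $v$ unknown. Flows of the form $U_t=(UB-B_x)_x$ are also related to the differential reductions studied by Mart\'{\i}nez Alonso and Shabat \cite{MS}. The new content of the theorem is part (2). Formula \eqref{inv} is a version of Riemann's method \cite[Ch.~V]{CH}, and the implicit form of \eqref{HC} resembles Tsarev's hodograph method for first order systems \cite{Ts}.

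\begin{corollary}
The flows \eqref{hier} commute with each other.
\end{corollary}

\begin{proof}
Take polynomials $u(x)$, $v_j(x)$ with $v_j(0)\ne0$, and let $\Phi^0(x,y)$ be the Taylor series of \eqref{inv} for these data. The proof of Lemma~\ref{direct} is algebraic, so it applies to the formal series $\exp(t\partial_x^n+t'\partial_x^m)\Phi^0$. It gives a common formal solution of the $n$-th and $m$-th flows with these data. The commutator of the two flows therefore vanishes on all jets with $v_1\cdots v_N\ne0$. Being polynomial, it vanishes identically.
\end{proof}

\section{The Cauchy problem for the second order constraint}

Theorem~\ref{T1} is local, and it excludes zeros of the densities. For $n=2$ and $v_j\ge0$ both restrictions can be removed. From now on $N\ge1$. A \emph{solution on} $\R\times[0,T]$ is a solution of \eqref{sys} that is bounded and continuous on this strip and smooth for $t>0$. A \emph{global solution} is a solution on every such strip.

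\begin{problem}
Given smooth functions with $|u^0|,|v_j^0|\le M$ on $\R$, find the solution of \eqref{sys} equal to $(u^0,v^0)$ at $t=0$.
\end{problem}

We replace $y_j$ by the starting point $\xi_j$ of the $j$-th characteristic, and the residues in \eqref{inv} by integrals along vertical lines. Put $a_0=-\infty$, $a_{N+1}=+\infty$ and $G_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$. For $h\in\R[\lambda,g_1,\dots,g_N]$, $0\le k\le N$, $t>0$ and $\eta\in\R^N$, define
\begin{equation}\label{ker}
\Gamma_k[h](z,t,\eta)=\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}h\,\exp\Big(\lambda^2t+\lambda z+\sum_j\eta_jg_j\Big)d\lambda,\qquad a_k<b<a_{k+1}.
\end{equation}
The integrand has Gaussian decay along the line. The integral is real and does not depend on the choice of $b\in(a_k,a_{k+1})$. For the given $k$, put $\sigma_j=1$ if $j\le k$ and $\sigma_j=-1$ if $j>k$. Let $e_j(z)=e^{a_jz}$ for $\sigma_jz>0$, and $e_j(z)=0$ otherwise.

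\begin{lemma}\label{kernel}
Let $|\eta|=\sum_j|\eta_j|$, $d=\min_j|b-a_j|$ and $H=\exp(b^2t+bz+|\eta|/d)$. Then
\begin{equation}\label{up}
|\Gamma_k[1]-G_t(z)|\le|\eta|H,\qquad |\Gamma_k[g_j]|\le H,\qquad |\Gamma_k[g_ig_j]|\le H/d .
\end{equation}
If $\sigma_j\eta_j\ge0$ for all $j$, then $\Gamma_k[1]$ increases with each $|\eta_j|$, and
\begin{equation}\label{pos}
\Gamma_k[1]\ge G_t,\qquad \sigma_j\Gamma_k[g_j]\ge G_t*e_j>0,\qquad \sigma_i\sigma_j\Gamma_k[g_ig_j]>0 .
\end{equation}
\end{lemma}

\begin{proof}
On the line $\operatorname{Re}\lambda=b$, the two-sided Laplace transforms of $G_t$ and $e_j$ are $e^{\lambda^2t}$ and $\sigma_jg_j$. Hence
\[
\sigma_{j_1}\cdots\sigma_{j_p}\,\Gamma_k[g_{j_1}\cdots g_{j_p}](z,t,0)=(G_t*e_{j_1}*\dots*e_{j_p})(z)>0 .
\]
The function $e^{-bz}G_t(z)$ has integral $e^{b^2t}$. The function $e^{-bz}e_j(z)$ is at most $1$ and has integral at most $1/d$. So for $p\ge1$ the convolution is at most $d^{1-p}e^{b^2t+bz}$. All the claims follow by expanding $\exp(\sum_j\eta_jg_j)$ in its power series, which converges uniformly on the line.
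\end{proof}

Now put
\[
\psi^0(s)=\exp\int_0^su^0,\qquad \eta_j(s,\xi)=\int_{\xi_j}^sv_j^0,\qquad \xi_0=-\infty,\quad\xi_{N+1}=+\infty .
\]
For $\xi\in\R^N$ and $t>0$ define
\begin{equation}\label{br}
\begin{gathered}
\langle h\rangle(x,t,\xi)=\sum_{k=0}^N\int_{\xi_k}^{\xi_{k+1}}\psi^0(s)\,\Gamma_k[h]\big(x-s,t,\eta(s,\xi)\big)\,ds,\\
\Phi=\langle1\rangle,\qquad W_j=\langle g_j\rangle .
\end{gathered}
\end{equation}
Both $\ln\psi^0$ and $\eta$ grow at most linearly in $s$, and $|b|$ can be taken arbitrarily large when $k=0$ or $k=N$. Therefore the integrands decay faster than any exponential in $s$. So do their derivatives in $(x,t,\xi)$, locally uniformly in these variables. Thus $\langle h\rangle$ is smooth.

We write $\mathcal C=\{\xi:\xi_1\le\dots\le\xi_N\}$ and
\[
S_\rho(x)=\{\xi:\ x-\rho\le\xi_1\le\dots\le\xi_N\le x+\rho\}.
\]
We also fix the constants $A=\max_j|a_j|$, $L=(4N+1)M$ and $b_*=A+L+1$.

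\begin{lemma}\label{calc}
The functions $\Phi$ and $W_j$ solve the heat equation in $(x,t)$, and
\begin{gather}
(\partial_x-a_j)W_j=\Phi,\qquad W_i-W_j=(a_i-a_j)\langle g_ig_j\rangle,\label{id1}\\
\partial_{\xi_j}\Phi=-v_j^0(\xi_j)W_j,\qquad \partial_{\xi_j}W_i=-v_j^0(\xi_j)\langle g_ig_j\rangle-\delta_{ij}E_j,\label{id2}
\end{gather}
where
\[
E_j=\psi^0(\xi_j)\exp\Big(a_j^2t+a_j(x-\xi_j)+\sum_{i\ne j}\frac{\eta_i(\xi_j,\xi)}{a_j-a_i}\Big)>0 .
\]
If $\xi\in S_\rho(x)$, $\rho\le R$ and $t\le T$, then
\begin{equation}\label{est}
|\Phi-G_t*\psi^0|+|\Phi_x-G_t*(u^0\psi^0)|+|W_j|+|\langle g_j^2\rangle|\le C\psi^0(x)(\rho+\sqrt t\,),
\end{equation}
where $C$ depends only on $M,R,T$ and $a_1,\dots,a_N$.
\end{lemma}

\begin{proof}
We have $\partial_x\langle h\rangle=\langle\lambda h\rangle$ and $\partial_t\langle h\rangle=\langle\lambda^2h\rangle$. Together with $g_i-g_j=(a_i-a_j)g_ig_j$, this gives the heat equation and \eqref{id1}. Next,
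\[
\partial_{\xi_j}\langle h\rangle=-v_j^0(\xi_j)\langle hg_j\rangle-\psi^0(\xi_j)\big(\Gamma_j[h]-\Gamma_{j-1}[h]\big)\big|_{s=\xi_j}.
\]
The difference of kernels is the residue at $a_j$ of the integrand in \eqref{ker}. At $s=\xi_j$ we have $\eta_j=0$, so the exponential is holomorphic at $a_j$. This proves \eqref{id2}.

In particular, the integrand of $\langle1\rangle$ is continuous in $s$ across the points $\xi_j$. Integrating its $s$-derivative over the line, we get
\begin{equation}\label{Phix}
\Phi_x=\sum_k\int_{\xi_k}^{\xi_{k+1}}\psi^0(s)\Big(u^0(s)\Gamma_k[1]+\sum_jv_j^0(s)\Gamma_k[g_j]\Big)ds .
\end{equation}
To prove \eqref{est} it is therefore enough to bound $\int F\,ds$, where, on $(\xi_k,\xi_{k+1})$, the function $F$ is $\psi^0(s)/\psi^0(x)$ times one of the three left sides in \eqref{up}. Note that $|\ln(\psi^0(s)/\psi^0(x))|\le M|s-x|$.

For $|s-x|\le\rho$, fix one $b$ in each interval $(a_k,a_{k+1})$. Then \eqref{up} gives $F\le C$. For $s=x+p$ with $p>\rho$, we have $k=N$ and $|\eta|\le2NMp$. So $F\le e^{b^2t-(b-L)p}$ for every $b\ge b_*$, and
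\begin{equation}\label{tail}
\int_{x+\rho}^\infty F\,ds\le\frac{e^{b^2t-(b-L)\rho}}{b-L}.
\end{equation}
The same bound holds on $(-\infty,x-\rho)$, by using the line $\operatorname{Re}\lambda=-b$. The choice $b=b_*+t^{-1/2}$ bounds both tails by $C\sqrt t$.
\end{proof}

The sign of the densities enters through the next lemma.

\begin{lemma}\label{zero}
Let all $v_j^0\ge0$. For each $x\in\R$ and $t>0$, the vector field $W=(W_1,\dots,W_N)$ has exactly one zero $\xi(x,t)$ in $\mathcal C$. This zero depends smoothly on $(x,t)$ and minimizes $\Phi(x,t,\cdot)$ on $\mathcal C$. The quantity $\sup_{x,j}|\xi_j(x,t)-x|$ is bounded on each interval $(0,T]$ and tends to $0$ as $t\to0$.
\end{lemma}

\begin{proof}
By \eqref{id1} and \eqref{id2}, the Jacobi matrix of $W$ at a zero in $\mathcal C$ is
\begin{equation}\label{Delta}
\partial_{\xi_j}W_i=-\delta_{ij}\Delta_j,\qquad \Delta_j=E_j+v_j^0(\xi_j)\langle g_j^2\rangle\ge E_j>0 .
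\end{equation}
Here \eqref{pos} applies, because $\sigma_j\eta_j(s,\xi)\ge0$ for $s\in(\xi_k,\xi_{k+1})$. So every zero in $\mathcal C$ is nondegenerate and has index $(-1)^N$.

We next show that, for suitable $\rho$, the field $W$ points strictly inward on each facet of the simplex $S_\rho(x)$. On the facet $\xi_j=\xi_{j+1}$, the term $k=j$ is absent from \eqref{br}, and $\sigma_j=\sigma_{j+1}$ in all other terms. Hence
\[
W_{j+1}-W_j=(a_{j+1}-a_j)\langle g_jg_{j+1}\rangle>0 .
\]

On the facet $\xi_N=x+\rho$, the integrand of $W_N$ is negative for $s<\xi_N$. For $t\le T$ and $s=x+p$ with $0<p<\rho$, the bound \eqref{pos} gives
\[
-\Gamma_k[g_N]\ge e^{-a_Np}\int_{-p}^\infty G_t(w)e^{-a_Nw}dw\ge\kappa e^{-Ap},
\]
where $\kappa=\int_0^\infty G_T(w)e^{-Aw}dw>0$. The part $s>\xi_N$ is bounded by \eqref{tail}. Thus $W_N<0$ on this facet as soon as, for some $b\ge b_*$,
\begin{equation}\label{cond}
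e^{b^2t-(b-L)\rho}<\kappa\int_0^\rho e^{-(M+A)p}dp .
\end{equation}
By the symmetric argument, \eqref{cond} implies $W_1>0$ on the facet $\xi_1=x-\rho$.

Assume \eqref{cond}, and let $\xi^*$ be an interior point of the simplex. The linear homotopy from $W$ to the field $\xi^*-\xi$ has no zeros on the boundary. So the Brouwer degree of $W$ is $(-1)^N$. Since every zero has this index, there is exactly one zero in $S_\rho(x)$, and it is interior.

With $b=b_*$, the inequality \eqref{cond} holds for all $t\le T$ and all $\rho$ above a number that does not depend on $x$. This gives existence, uniqueness in $\mathcal C$, and the uniform bound. For any fixed $\rho>0$, it also holds if we first take $b$ large and then $t\le\min(T,b^{-2})$. This gives the limit as $t\to0$. Smoothness follows from \eqref{Delta}, uniqueness, and the implicit function theorem.

Finally, let $\rho$ be large and let $\xi$ minimize $\Phi$ on $S_\rho(x)$. The point $\xi+\varepsilon W$ lies in the simplex for small $\varepsilon>0$, so
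\[
0\le\sum_jW_j\,\partial_{\xi_j}\Phi=-\sum_jv_j^0(\xi_j)W_j^2 .
\]
If all $v_j^0>0$, this forces $W=0$. In general, apply this conclusion to the densities $v_j^0+\delta$ with $0<\delta\le1$, choosing $\rho$ for the bound $M+1$. As $\delta\to0$, the functions $\Phi$ and $W$ converge uniformly on $S_\rho(x)$. So the minimizers accumulate at a minimizer of $\Phi$ that is a zero of $W$. Hence $\xi(x,t)$ minimizes $\Phi$ on every large simplex, and therefore on $\mathcal C$.
\end{proof}

Uniqueness will follow from the conservation law in \eqref{om}.

\begin{lemma}\label{repr}
Let $(u,v)$ be a solution on $\R\times[0,T]$ with data $(u^0,v^0)$, with no condition on signs. Its potentials \eqref{pot} extend continuously to $t=0$. Normalize them by $\psi(\cdot,0)=\psi^0$ and $Y_j(0,0)=0$. Then for each $x$ and each $t\in(0,T]$ there is $\xi\in\mathcal C$ with
\[
W(x,t,\xi)=0,\qquad \psi(x,t)=\Phi(x,t,\xi),\qquad Y_j(x,t)=\int_0^{\xi_j}v_j^0 .
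\]
\end{lemma}

\begin{proof}
Enlarge $M$ so that it bounds the solution. The functions $Y_j$ have bounded gradients, so they extend to $t=0$. Take $\psi>0$ and a test function $\zeta(x)$ of integral $1$. The derivative
\[
\frac{d}{dt}\int\zeta\ln\psi\,dx=\int\Big(\zeta\big(u^2+\sum_jv_j\big)-\zeta'u\Big)dx
\]
is bounded, and $(\ln\psi)_x=u$ is continuous up to $t=0$. So $\ln\psi$ extends as well.

Fix $(x,t)$, and let $X_j(\tau)$ solve $X_j'=-u(X_j,\tau)-a_j$ with $X_j(t)=x$. These curves extend continuously to $\tau=0$, and $Y_j$ is constant along $X_j$. Wherever $X_j=X_{j+1}$ we have $(X_{j+1}-X_j)'=a_j-a_{j+1}<0$. Hence $X(\tau)\in\mathcal C$ for $0\le\tau\le t$.

For $h\in\{1,g_1,\dots,g_N\}$ and $0\le\tau<t$, let $I_h(\tau)$ be the expression $\langle h\rangle(x,t-\tau,X(\tau))$, formed with $\psi(\cdot,\tau)$ and $v(\cdot,\tau)$ in place of $\psi^0$ and $v^0$. It is a sum of integrals of $h\Omega$ over $s$ and $\lambda$, where
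\[
\Omega=\psi(s,\tau)\exp\Big(\lambda^2(t-\tau)+\lambda(x-s)+\sum_j\big(Y_j(s,\tau)-Y_j(x,t)\big)g_j\Big).
\]
By \eqref{om}, $\Omega_\tau=\partial_s((\lambda+u)\Omega)$. After integration in $\lambda$, the density and the flux decay exponentially in $s$, locally uniformly in $\tau<t$. So only the curves $X_j$ contribute to the derivative of $I_h$, and for $0<\tau<t$ we get
\[
I_h'(\tau)=-\sum_j\Res_{a_j}\big(h\,(\lambda+u+X_j')\,\Omega\big)\big|_{s=X_j(\tau)}.
\]
On $X_j$ we have $\lambda+u+X_j'=\lambda-a_j$, and $\Omega$ is holomorphic at $a_j$. Since $h$ has at most a simple pole there, $I_h'=0$.

As $\tau\to t$, the estimate \eqref{est} with $\rho=(M+A)(t-\tau)$ gives $I_1\to\psi(x,t)$ and $I_{g_j}\to0$. As $\tau\to0$, dominated convergence gives $I_h\to\langle h\rangle(x,t,X(0))$. So $\xi=X(0)$ has the required properties.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{T2}
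Let $u^0,v_1^0,\dots,v_N^0$ be smooth bounded functions on $\R$, with all $v_j^0\ge0$. Then \eqref{sys} has a global solution with these data, and it is the only solution with these data on each strip $\R\times[0,T]$. For $t>0$ it is given by
\begin{equation}\label{sol}
\begin{gathered}
\psi(x,t)=\min_{\xi\in\mathcal C}\Phi(x,t,\xi),\\
u=\psi_x/\psi,\qquad v_j=v_j^0\big(\xi_j(x,t)\big)\,\partial_x\xi_j(x,t),
\end{gathered}
\end{equation}
where $\Phi$ and $W$ are defined by \eqref{ker} and \eqref{br}, and $\xi(x,t)$ is the unique zero of $W$ in $\mathcal C$.
\end{theorem}

\begin{proof}
By Lemma~\ref{zero}, $\psi=\Phi(x,t,\xi(x,t))$ is smooth. By \eqref{pos}, $\psi\ge G_t*\psi^0>0$. Below, everything is evaluated at $\xi=\xi(x,t)$.

By \eqref{id2} we have $\psi_x=\Phi_x$ and $\psi_t=\Phi_t$. By \eqref{id1} we have $W_{j,x}=\psi$ and $W_{j,t}=W_{j,xx}=(u+a_j)\psi$. Differentiating $W_j=0$ and using \eqref{Delta}, we get
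\[
\xi_{j,x}=\psi/\Delta_j,\qquad \xi_{j,t}=(u+a_j)\,\xi_{j,x}.
\]
So $\int_0^{\xi_j}v_j^0$ has $x$-derivative $v_j$ and $t$-derivative $(u+a_j)v_j$. This gives the equation for $v_j$. Moreover,
\[
\psi_{xx}=\Phi_{xx}-\sum_jv_j^0(\xi_j)\,W_{j,x}\,\xi_{j,x}=\psi_t-\psi\sum_jv_j ,
\]
which gives the equation for $u$.

For $t\le T$ the differences $\xi_j-x$ are bounded. Hence $E_j/\psi^0(x)$ is bounded below by a positive constant, and so is $(G_t*\psi^0)/\psi^0(x)$. By \eqref{est}, the ratios $\Phi/\psi^0(x)$ and $|\Phi_x|/\psi^0(x)$ are bounded above. Thus $u=\Phi_x/\Phi$ and $v_j=v_j^0(\xi_j)\Phi/\Delta_j$ are bounded.

As $t\to0$ we have $\xi_j-x\to0$ uniformly. Then \eqref{est} and \eqref{Delta} give $\Phi\to\psi^0$, $\Phi_x\to u^0\psi^0$ and $\Delta_j\to\psi^0$, locally uniformly in $x$. So the data are attained continuously.

For any solution on $\R\times[0,T]$ with the same data, the point $\xi$ of Lemma~\ref{repr} equals $\xi(x,t)$ by Lemma~\ref{zero}. This determines its potentials, and hence the solution.
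\end{proof}

If $v^0=0$, then $\Phi=G_t*\psi^0$ for all $\xi$, and \eqref{sol} is Hopf's formula \cite{Ho}. For the system of \cite{Ma,Fo,TW,BPOS}, where $N=1$ and $a_1=0$, the series in Lemma~\ref{kernel} sums to the modified Bessel function $I_0$. In this case
\begin{equation}\label{bessel}
W(x,t,\xi)=\int_\R G_t(x-z)\int_\xi^z\psi^0(s)\,I_0\Big(2\sqrt{(z-s)\textstyle\int_\xi^sv^0}\,\Big)\,ds\,dz,
\end{equation}
and $\psi=\min_\xi W_x$. The characteristic issuing from $\xi$ is the zero curve of this solution of the heat equation. For example, $u^0=0$ and $v^0=1$ give $W=e^t\sinh(x-\xi)$, so $\xi=x$ and $\psi=e^t$.

The minimum formula also yields a comparison principle for the coupled system.

\begin{corollary}
If two sets of data as in Theorem~\ref{T2} satisfy $\psi^0\le\gamma\tilde\psi^0$ for a constant $\gamma$, and $v_j^0\le\tilde v_j^0$ for all $j$, then $\psi\le\gamma\tilde\psi$ for all $t>0$.
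\end{corollary}

\begin{proof}
The monotonicity in Lemma~\ref{kernel} gives $\Phi\le\gamma\tilde\Phi$ on $\mathcal C$. Take the minimum of both sides.
\end{proof}

\begin{remark}
Without the sign condition, Theorem~\ref{T2} fails even for arbitrarily small analytic periodic data. Let $N=1$, $a_1=0$, $0<\delta<1/2$, and
\[
W=e^{-t}\sin(x+y)+\delta e^{-t/4}\sin(x/2+2y).
\]
Then $\Phi=W_x$ solves \eqref{lin} with $n=2$, and $\Phi_y=-W$. Put $\varepsilon=\delta e^{3t/4}$. One branch of $W=0$ is
\[
x=\frac{4\theta-2\chi}3,\qquad y=\frac{2\chi-\theta}3,\qquad \theta=-\arcsin(\varepsilon\sin\chi),\quad\chi\in\R .
\]
While $\varepsilon<1/2$ we have $|\theta_\chi|\le\varepsilon$, so the branch is a graph over the $x$-axis. On it, $\Phi=e^{-t}(\cos\theta+\frac\varepsilon2\cos\chi)>0$. Lemma~\ref{direct} gives a periodic solution of \eqref{sys} with $v=(2-\theta_\chi)/(4\theta_\chi-2)<0$. At $\chi=\pi$ we have $\theta_\chi=\varepsilon$, so $v\to-\infty$ there as $t\to\frac43\ln\frac1{2\delta}$. The symmetry $(u,v)\mapsto(\alpha u,\alpha^2v)(\alpha x,\alpha^2t)$ makes the data as small as desired.
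\end{remark}

\section{Conclusion}

For $N\ge1$ the scalar representation \eqref{lax} has a nonremovable parameter, and integration over this parameter turns the representation into the linear system \eqref{lin}. This extends the result of \cite{POS} to every number of components, and it linearizes the two-component system singled out in \cite{TW} together with its higher flows. For the second order flow with nonnegative densities, the resulting kernels are positive. The critical value in \eqref{HC} is then the global minimum \eqref{min}, which solves the Cauchy problem with no assumption of smallness, decay or strict positivity on the data. For the flows with $n\ge3$ our results are local, and we make no claim about their global solvability.

\end{document}
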